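\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathpazo}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{informaltheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\clip}{\operatorname{clip}}

\title{Joint Storage for Quantized Inner-Product Estimation:\\
Full-Read Accuracy at Vanishing Read Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much of a quantized matrix must be read to multiply it by a vector?
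An encoder stores $n$ keys from the unit ball of $\R^d$ using $W$ bits per
coordinate. A query then arrives, and a reader probes $R$ bits per coordinate
to estimate all $n$ inner products. We measure error by $d$ times the
worst-case mean-squared error. For one key, Balasubramanian, Bhandari, and
Kasiviswanathan showed that query-independent reading has limiting error
$1/(4^R-1)$, and that query-dependent reading does better when $W/R$ is large.
They left the optimal error open.

We determine the optimal error whenever the number of keys grows, however
slowly. It equals $1/(4^W-1)$, the error of reading everything, at
\emph{every} positive read rate. The protocol adds a vanishing fraction of
parity bits to an optimal quantizer and, in one batch, reads a fraction
$\min\{d,\log n\}^{-1+o(1)}$ of the memory. With sufficiently many keys,
$(\frac12+o(1))\log_2d$ probes per key are necessary and sufficient, whereas a
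key stored alone needs $\Omega(d)$.

Our converses cover arbitrary encoders, decoders, and fully branching readers.
They show that a growing number of keys is also necessary. For bounded $n$ and
every $0<R<W$, the optimal error lies strictly between $1/(4^W-1)$ and
$1/(4^R-1)$. In particular, for one key, query-dependent reading helps exactly
when $W>R$.
\end{abstract}

\section{Introduction}

Quantization reduces both the memory that a matrix occupies and the number of
bits loaded each time the matrix is used. The second saving is a principal
motivation for the rate--distortion theory of matrix multiplication
\cite{OP}. That theory uses one rate for both costs, because its decoder
receives the whole description.

Balasubramanian, Bhandari, and Kasiviswanathan \cite{BBK} separated the two
costs. Motivated by the key--value cache of a transformer, they store one key
$x$ in $Wd$ bits and estimate $x^\top y$ from $Rd$ of them. Write
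\[
 V(W)=\frac1{4^W-1}.
\]
They proved that the normalized minimax risk tends to $V(W)$ if everything is
read, and to $V(R)$ if the addresses cannot depend on $y$. Query-dependent
addresses achieve risk of order $1/[R\log(W/R)]$ for large $W/R$, and this
order is optimal when $R\log(W/R)$ is small. Thus, for one key and fixed $W$,
the normalized risk diverges as $R\downarrow0$.

A cache, a vector database, or a weight matrix holds many keys, and each query
is scored against all of them. Nothing requires these keys to be stored
separately. This leads to the question we study.

\begin{quote}\centering
\emph{When many keys are stored together and share a query, how does the best
achievable accuracy depend on the storage and read budgets?}
\end{quote}

We show that, in the limit, it depends on storage alone
(see Theorems~\ref{thm:upper}, \ref{thm:log}, \ref{thm:lower},
and~\ref{thm:main} for formal statements).

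\begin{informaltheorem}[Informal Main Result]
Fix $0<R<W$ and let $d\to\infty$. The normalized minimax risk for $n$ keys
behaves as follows.
\begin{center}\upshape
\begin{tabular}{lll}
Addresses & Number of keys & Limiting risk\\\hline
query-independent & arbitrary & $V(R)$\\
query-dependent & bounded & strictly between $V(W)$ and $V(R)$\\
query-dependent & $n\to\infty$ & $V(W)$
\end{tabular}
\end{center}
In the last row, $d/\min\{d,\log n\}^{1-o(1)}$ probes per key suffice. If
$n\ge\exp(d^4)$, the least number of probes per key that attains $V(W)$ is
$(\frac12+o(1))\log_2d$.
\end{informaltheorem}

For example, a $d\times d$ matrix can be stored at the rate--distortion limit
so that each matrix--vector product is estimated with asymptotically optimal
error from a $(\log d)^{-1+o(1)}$ fraction of the stored bits. For very tall
matrices, the read cost drops to the cost of writing down the answers. The
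rate--distortion function therefore limits memory size but not memory traffic.

The construction treats the answer to each possible query as a disk in a
storage array. None of these disks is stored. We keep only the quantized keys
and a few parities, each of which mixes the answers to different queries on
different keys. The reader fetches a small, query-dependent set of keys in
full. It then knows their answers to \emph{all} queries, and it cancels these
from the parities. What remains is the requested answer on every key. This is
the repair procedure of a zigzag code \cite{TWB}. Since the interfering disks
are all functions of the same keys, their number does not affect the read
cost.

Our results are information-theoretic: the number of keys required is far
beyond practical sizes, and we do not reduce arithmetic. They also concern
joint storage. We do not settle the conjecture of \cite{BBK} that the sharp
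single-key coefficient is $\pi/4$.

\subsection{AI Disclosure}
This manuscript, including its proofs, was produced by an AI system. It has
not been independently refereed.

\section{Formal Model}

Let $B_2^d$ be the Euclidean unit ball, and let $w\ge r\ge0$ be real budgets
\emph{per key}. An encoder maps $x_1,\ldots,x_n\in B_2^d$ to a record $Z$ of
$\lfloor nw\rfloor$ bits. Given $y\in B_2^d$, a reader probes at most
$\lfloor nr\rfloor$ bits of $Z$. Each address may depend on $y$ and on all
earlier returned bits. From $y$ and the returned bits, a decoder outputs
$\widehat s_1,\ldots,\widehat s_n$. All maps are measurable, computation is
free, and the components may use shared and private seeds independent of the
inputs. The minimax risk is
\[
 \D_{d,n}(w,r)=\inf_{\Pi}\ \sup_{x_1,\ldots,x_n,y\in B_2^d}\ \max_{i\le n}\
 \E\bigl[(\widehat s_i-x_i^\top y)^2\bigr],
\]
where the expectation is over the seeds of the protocol $\Pi$.

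For $n=1$, this is the query-adaptive risk of \cite{BBK}. Handling the keys
separately shows that $\D_{d,n}\le\D_{d,1}$. We write
$\D^{\mathrm{ind}}_{d,n}$ for the risk when the address rule cannot use $y$.
A reader uses \emph{one batch} if its addresses depend only on $y$ and the
seeds.

\subsection{Notation}

The rates are $W=w/d$ and $R=r/d$, and normalized risk is $d$ times the
mean-squared error (MSE). Unmarked norms are Euclidean, $\clip$ is projection
onto $[-1,1]$, and $\Omega$ collects all seeds. Entropy, mutual information,
and $\log$ use base $e$.

We use two standard facts \cite[Chapters~8 and~10]{CT}. First, for
$\delta>4^{-W}$ and large $k$, a standard Gaussian vector in $\R^k$ has a
quantizer with at most $2^{\lfloor Wk\rfloor}$ values and MSE below $k\delta$.
Second, the Gaussian law maximizes differential entropy for a given
covariance. Hence, a random vector $X\in\R^k$ and an observation $O$ satisfy
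the Shannon lower bound
\begin{equation}\label{eq:slb}
 \frac1k\,\E\|X-\E[X\mid O]\|^2\ge
 \frac1{2\pi e}\exp\Bigl\{\frac2k\bigl(h(X)-I(X;O)\bigr)\Bigr\}.
\end{equation}
For standard Gaussian $X$, the right side is $\exp\{-2I(X;O)/k\}$.

\section{Related Work}

The model and the single-key results come from \cite{BBK}. A companion paper
studies the two budgets in key--value caches \cite{BGBK}. Ordentlich and
Polyanskiy \cite{OP} attain $V(W)$ with full reading. They also show that, for
independent Gaussian matrices, quantizing each vector separately is
asymptotically optimal. Joint storage thus gives no gain in their setting, and
our gain needs it together with query-dependent addresses.

Ramkumar, Raviv, and Tamo \cite{RRT} and Li and Wootters \cite{LiW} trade
redundancy against access for quantized linear queries on one real vector.
Lookup tables accelerate matrix--vector multiplication by logarithmic factors,
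at the price of a polynomial increase in space \cite{Williams}. Over the
Boolean semiring, small redundancy permits truly subquadratic probe counts
\cite{LW,CKL}, by methods that rely on the OR operation. Lower bounds over
$\mathbb F_2$ appear in \cite{CKL,NR}. Our problem requires numerical answers
and storage within a factor $1+o(1)$ of the rate--distortion limit.

The cancellation mechanism we use is not new. It underlies the optimal-access
storage codes of Tamo, Wang, and Bruck \cite{TWB} and of Cadambe, Huang, and Li
\cite{CHL}. Related cancellations appear in coded caching \cite{MN} and in the
protocols of Pudl\'ak, R\"odl, and Sgall \cite{PRS}. To reduce the number of
keys, we replace coordinate directions by nearly orthogonal vectors. This
device comes from constructions of Ruzsa--Szemer\'edi graphs \cite{FLNRRS,GKK},
whose connection to coded caching is described in \cite{STD}. Our contribution
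is to combine these tools with optimal quantization and to prove the converses
that make the resulting limits exact.

Our base quantizer uses random rotation and ratio correction, as in DRIVE and
RaBitQ \cite{DRIVE,RaBitQ}. The converses use the rectangle structure of read
labels from \cite{BBK}, a rescaling step like their argument for linear
decoders, and the idea of shifting a correlation with shared randomness from
Hadar, Liu, Polyanskiy, and Shayevitz \cite{HLPS}.

\section{Joint Storage and Achievability}

This section first gives a lossless method for evaluating one function on many
records. We then apply it to short segments of an optimal quantizer.

\subsection{Parities of Answers}

Suppose that the possible queries are functions $f_1,\ldots,f_M$ of a record.
In the zigzag layout, the records $z_g$ are indexed by $g\in\Z_p^M$, and we
store $\bigoplus_l f_l(z_{g+te_l})$ for every $g$ and every $t\in\Z_p$. For
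query $j$, read the records and parities with $g_j=0$. In these parities, every
term with $l\ne j$ comes from a record that was read. The remaining terms
$f_j(z_{g+te_j})$ cover all records. Only a $1/p$ fraction of the memory is
read.

This layout needs $p^M$ records. The following version needs only
quasipolynomially many in $M$ when $p$ and $K$ are small.

\begin{lemma}[Parity Reading]\label{lem:parity}
Let $f_1,\ldots,f_M:\{0,1\}^a\to\{0,1\}^b$, with $M\ge2$. For integers $p\ge3$
and $K\ge1$, put
\[
 L=\lceil4p^2\log M\rceil,\qquad n_0=(pL)^{KL}.
\]
Any $n$ records in $\{0,1\}^a$ can be supplemented with at most
$(n+n_0)p^Kb$ parity bits so that, for every $j$, the values of $f_j$ on all
$n$ records are determined by at most
\[
 (n+n_0)\bigl(b+(3/p)^Ka\bigr)
\]
stored bits, whose addresses depend only on $j$.
\end{lemma}

\begin{proof}
Choose $u_1,\ldots,u_M\in\{\pm1\}^L$ with $|u_j^\top u_l|\le L/p$ for
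$j\ne l$. Such vectors exist: by Hoeffding's inequality, a uniform choice fails
with probability at most $M(M-1)e^{-L/(2p^2)}<1$.

Split the records into groups of size $n_0$. Complete the last group with zero
records, which are neither stored nor read. It suffices to treat one group.
Index its records by $g=(g_1,\ldots,g_K)\in(\Z_{pL}^L)^K$. For
$t\in\{0,\ldots,p-1\}^K$, put $\tau_{l,t}=(t_1u_l,\ldots,t_Ku_l)$ and store
\begin{equation}\label{eq:parity}
 P_t(g)=\bigoplus_{l=1}^Mf_l(z_{g+\tau_{l,t}}).
\end{equation}
This takes $n_0p^Kb$ bits. With intervals understood modulo $pL$, define
\[
 A_j=\{g:u_j^\top g_i\in[0,L)\text{ for all }i\le K\},\qquad
 H_j=\{g:u_j^\top g_i\in[-L,2L)\text{ for all }i\le K\}.
\]
The map $g_i\mapsto u_j^\top g_i$ is a homomorphism onto $\Z_{pL}$. Hence,
$|A_j|=n_0p^{-K}$ and $|H_j|=n_0(3/p)^K$. For query $j$, read the records in
$H_j$ and the $n_0$ parities $P_t(g)$ with $g\in A_j$.

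If $l\ne j$, then $|t_iu_j^\top u_l|<L$, so $A_j+\tau_{l,t}\subseteq H_j$. The
decoder can therefore cancel every term with $l\ne j$ in
Equation~\eqref{eq:parity} and recover $f_j(z_{g+\tau_{j,t}})$. Finally,
$u_j^\top u_j=L$, so $A_j+\tau_{j,t}$ consists of those $g$ with
$u_j^\top g_i\in[t_iL,(t_i+1)L)$ for all $i$. As $t$ varies, these sets
partition the group.
\end{proof}

\subsection{Explicit One-Batch Protocol}\label{sec:protocol}

We need a nearly optimal quantizer that acts on blocks of bounded length.
Given a map $Q:\R^k\to\Z^k$, let $d'$ be the least multiple of $k$ exceeding
$d$, and embed the inputs in $\R^{d'}$ as
\[
 \bar x=(x,\sqrt{1-\|x\|^2},0,\ldots,0),\qquad \bar y=(y,0,\ldots,0).
\]
Draw a public Haar orthogonal matrix $U$ and an independent public radius
$\chi$, distributed as the norm of a standard Gaussian vector in $\R^{d'}$.
Then $\xi=\chi U\bar x$ is standard Gaussian. Let $q\in\Z^{d'}$ be the result of
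applying $Q$ to each block of $\xi$, and put $c=q^\top U\bar x$.

\begin{lemma}[Block Quantizer]\label{lem:quant}
Fix $W_0>0$ and $v_0>V(W_0)$. There are integers $k$ and $a_0\le W_0k$, a
number $\alpha>0$, and a measurable $Q:\R^k\to\Z^k$ with at most $2^{a_0}$
values, such that the following holds for all $x,y\in B_2^d$. The event
\[
 \G=\{c\ge\alpha\sqrt{d'}/2,\ \|q\|^2\le(1+v_0)c^2\}
\]
is determined by $\xi$ and has probability $1-O(d^{-2})$. On $\G$,
\[
 \E\bigl[(q^\top U\bar y/c-x^\top y)^2\mid\xi\bigr]\le v_0/d.
\]
\end{lemma}

Appendix~\ref{app:quant} gives the proof. Let $B$ bound the absolute values of
the entries of $Q$. On $\G$, let $\kappa$ be $1/c$ rounded down to a multiple
of $d^{-2}$; otherwise, let $\kappa=0$. The \emph{base record} of $x$ consists
of $\kappa$ and the block indices of $q$. It has at most $W_0d+O(\log d)$ bits.
Since $|q^\top U\bar y|\le B\sqrt{d'}$, rounding $1/c$ changes the estimate by
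$O(d^{-3/2})$. A clipped estimate has squared error at most four off $\G$.
Thus, uniformly over inputs,
\begin{equation}\label{eq:base}
 \E\bigl[(\clip(\kappa\,q^\top U\bar y)-x^\top y)^2\bigr]\le\frac{v_0+o(1)}d.
\end{equation}

\begin{protocol}[Segment Parity Protocol]\label{prot:main}
The parameters are a block quantizer, a segment length $m$ divisible by $k$, an
integer resolution $J$, and integers $p,K$. Divide the $d'$ coordinates into
segments of length $m$, padding the last with zeros. A superscript $(j)$
denotes segment $j$. Let $\mathcal H=\{h\in\Z^m:\|h\|_1\le(J+1)m\}$.
\begin{enumerate}[leftmargin=*]
\item \textbf{Encoder: Base Records.} Store the base record $(\kappa_i,q_i)$ of
every key, using the same $U$ and $\chi$.
\item \textbf{Encoder: Parities.} For each segment $j$, apply
Lemma~\ref{lem:parity}. The records are the block indices of
$q_1^{(j)},\ldots,q_n^{(j)}$, and the functions are
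$q^{(j)}\mapsto h^\top q^{(j)}$ for $h\in\mathcal H$.
\item \textbf{Reader: Query Rounding.} Put $y'=U\bar y$ and
$\lambda_j=\|y'^{(j)}\|/(J\sqrt m)$. Round the coordinates of
$y'^{(j)}/\lambda_j$ to adjacent integers, independently and without bias, to
obtain $h_j\in\mathcal H$. Take $h_j=0$ if $\lambda_j=0$. In each segment, read
the bits that Lemma~\ref{lem:parity} assigns to $h_j$. Also read every
$\kappa_i$.
\item \textbf{Decoder: Final Output.} Recover all the integers
$h_j^\top q_i^{(j)}$ and return
\[
 \widehat s_i=\clip\Bigl(\kappa_i\sum_j\lambda_j\,h_j^\top q_i^{(j)}\Bigr).
\]
\end{enumerate}
\end{protocol}

\subsection{Upper Bound at Vanishing Read Rate}

A segment occupies order $m$ bits per key, but its contribution to an inner
product occupies only $O(\log m)$ bits. We can therefore afford nearly $m$
parities per key and segment, which saves a factor of nearly $m$ in reading.

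\begin{theorem}[Full-Read Accuracy at Vanishing Read Rate]\label{thm:upper}
For all $W>0$ and $0<\varepsilon<1$, there is $s_0$ such that, whenever
$s=\min\{d,\log n\}\ge s_0$,
\[
 d\,\D_{d,n}\bigl(Wd,\ d/s^{1-\varepsilon}\bigr)\le V(W)+\varepsilon.
\]
Protocol~\ref{prot:main} attains this bound with one batch.
\end{theorem}

\begin{proof}
Choose $W_0<W$ and $v_0$ with $V(W_0)<v_0<V(W)+\varepsilon/2$, and fix the
quantizer of Lemma~\ref{lem:quant}. Choose $J$ with
$B^2/(\alpha J)^2\le\varepsilon/4$, and $p$ with
$\vartheta:=\log3/\log p<\varepsilon/2$. These choices depend only on $W$ and
$\varepsilon$. All asymptotics below are as $s\to\infty$. Set
$m=k\lfloor s^{1-\vartheta}/k\rfloor$, and let $K$ be the largest integer with
$p^K\le m/\log^2m$.

We first check the budgets. Counting signs and absolute values gives
\[
 M=|\mathcal H|\le2^m\binom{(J+2)m}{m}\le2^{(J+3)m}.
\]
Also, $|h^\top q^{(j)}|\le(J+1)Bm$, so the answers have $b=O(\log m)$ bits. The
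records have $a\le W_0m$ bits. In Lemma~\ref{lem:parity}, $L=O(m)$ and
$\log n_0=O(m\log^2m)=o(s)$, so $n_0\le n$. There are at most $2d/m$ segments.
The storage per key is therefore at most
\[
 W_0d+O(\log d)+\frac{4d}m\,p^Kb=W_0d+O(\log d)+O(d/\log m)\le Wd.
\]
Since $3^K\le m^\vartheta$ and $p^K>m/(p\log^2m)$, the number of probes per key
is at most
\[
 O(\log d)+\frac{4d}m\bigl(b+(3/p)^KW_0m\bigr)
 =O(\log d)+O(d\,m^{\vartheta-1}\log^2m).
\]
The last term is $O(d\,s^{2\vartheta-1})$. Both terms are
$o(d/s^{1-\varepsilon})$, because $d/s^{1-\varepsilon}\ge d^\varepsilon$ and
$2\vartheta<\varepsilon$.

The parities are decoded exactly, so query rounding is the only error beyond
that of the base record. Given $U$ and $\chi$, the unclipped output has mean
$\kappa_iq_i^\top U\bar y$ and variance at most
\[
 \frac{\kappa_i^2}4\sum_j\lambda_j^2\,mB^2\le\frac{\kappa_i^2B^2}{4J^2}
 \le\frac{B^2}{\alpha^2J^2d}\le\frac{\varepsilon}{4d}.
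\]
Adding this variance in the derivation of Equation~\eqref{eq:base} gives
normalized risk at most $v_0+\varepsilon/4+o(1)$.
\end{proof}

\begin{remark}[Packets]
The saving survives when memory is read in aligned packets of any width
$\omega$. Run the protocol with the same seeds on $\omega$ groups of $n$ keys,
and interleave their records bit by bit. All groups use the same addresses, so
every bit of each fetched packet is needed. The per-key budgets are unchanged.
\end{remark}

\subsection{Logarithmic Read Budget}

Writing a number in $[-1,1]$ to accuracy $d^{-1/2}$ takes about
$\frac12\log_2d$ bits. With enough keys, the reader needs almost no more. We
obtain the leading digits of each answer from a short sketch and its last
$O(\log\log d)$ digits from the base record. The first part has small records
and the second has small answers, so Lemma~\ref{lem:parity} has little
overhead on either. Appendix~\ref{app:log} gives the proof.

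\begin{theorem}[Logarithmic Reading]\label{thm:log}
For all $W,\varepsilon>0$, there is $C$ such that, for all sufficiently large
$d$ and all $n\ge\exp(d^4)$,
\[
 d\,\D_{d,n}\bigl(Wd,\ \tfrac12\log_2d+C\log\log d\bigr)\le V(W)+\varepsilon.
\]
The bound is attained with one batch.
\end{theorem}

\section{Lower Bounds and Exact Limits}

We prove three converses. The first shows that joint storage cannot improve on
$V(W)$. The second matches Theorem~\ref{thm:log}. The third shows that skipping
a constant fraction of the memory has a positive cost unless there are many
keys.

\begin{theorem}[Fully Branching Converses]\label{thm:lower}
Fix $W>0$ and put $w=Wd$. Let $n=n_d$ and $r=r_d\le w$ be arbitrary.
\begin{enumerate}[label=\upshape(\alph*),leftmargin=*]
\item $\liminf_{d\to\infty}d\,\D_{d,n}(w,r)\ge V(W)$.
\item $\D_{d,n}(w,r)\ge\frac2{\pi e}\,4^{-r}$ for every $d$.
\item For each $0<R<W$, there are $c_0,C_0>0$, depending only on $W$ and $R$,
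with the following property. If $0<r\le Rd$ and $nr\log(2ew/r)\le\ell d$ for a
fixed $\ell$, then
\[
 \liminf_{d\to\infty}d\,\D_{d,n}(w,r)\ge V(W)+c_0e^{-C_0\ell}.
\]
\end{enumerate}
\end{theorem}

The proof in Appendix~\ref{app:lower} has two main steps. First, a protocol
with normalized worst-case risk $v$ yields one with normalized average risk
$v/(1+v)$ on independent Gaussian inputs. Second, the Gaussian risk is the
quantization error, which is at least $4^{-W}$, plus the error caused by unread
bits. When $R<W$, a nearly optimal reconstruction remains uncertain in a
constant fraction of all directions after the reads. The reader has too few
choices of addresses to make the query nearly orthogonal to those directions.

To complete the comparison for bounded $n$, we also need an improvement over
$V(R)$. It comes from spending the surplus storage on signs of the quantization
residual and selecting a few of them by the query, as in \cite{BBK}.
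Appendix~\ref{app:one} gives the proof.

\begin{proposition}[Every Write Surplus Helps]\label{prop:one}
For all $0<R<W$, we have $\limsup_{d\to\infty}d\,\D_{d,1}(Wd,Rd)<V(R)$.
\end{proposition}

\begin{theorem}[Exact Fixed-Rate Limit]\label{thm:main}
Fix $0<R<W$ and a sequence $n_d\ge1$. Then
\begin{equation}\label{eq:iff}
 \lim_{d\to\infty}d\,\D_{d,n_d}(Wd,Rd)=\frac1{4^W-1}
 \quad\text{if and only if}\quad n_d\to\infty.
\end{equation}
If $n_d$ is bounded, the lower and upper limits lie strictly between $V(W)$ and
$V(R)$. For every sequence $n_d$, the query-independent risk satisfies
$d\,\D^{\mathrm{ind}}_{d,n_d}(Wd,Rd)\to V(R)$.
\end{theorem}

\begin{proof}
If $n_d\to\infty$, then $s\to\infty$ in Theorem~\ref{thm:upper}, and its read
budget is eventually below $Rd$. Together with Theorem~\ref{thm:lower}(a), this
gives the limit. For each fixed $n$, Theorem~\ref{thm:lower}(c) with
$\ell=nR\log(2eW/R)$ gives a lower limit above $V(W)$. A sequence that does not
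tend to infinity has a constant subsequence, which proves
Equation~\eqref{eq:iff}. A bounded sequence takes finitely many values, so the
same bound and Proposition~\ref{prop:one} give the strict inequalities.

An encoder can run a query-independent reader in advance and store only the
returned bits, as in \cite[Theorem~4.1]{BBK}. Hence,
$\D^{\mathrm{ind}}_{d,n}(w,r)=\D_{d,n}(r,r)$. Now apply
Theorem~\ref{thm:lower}(a) at storage rate $R$, and Equation~\eqref{eq:base}
with $W_0\uparrow R$ and $v_0\downarrow V(R)$.
\end{proof}

For $n=1$, this answers two questions from \cite[Section~7]{BBK}. A strict
improvement over $V(R)$ is possible exactly when $W>R$. Also, taking the better
of a fully read encoding and their refined protocol is not always optimal.
Indeed, the information per dimension of that protocol at correlation zero is
at most $2W/\pi$. For $R<W\le2R$, this is below $R\log4\le4^R-1$, so the better
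of the two has risk $V(R)$.

\section{Discussion and Open Problems}

For a growing number of jointly stored keys, the limiting risk is $V(W)$ at
every positive read rate. Neither joint storage nor query-dependent addressing
achieves this alone. In particular, the single-key converse of \cite{BBK} has
no direct-sum extension, and it does not bound the traffic needed to score a
whole cache.

The main remaining question is how many keys are needed. At fixed $W$,
Theorem~\ref{thm:lower}(c) shows that attaining $V(W)$ with $r\le Rd$, $R<W$,
requires $nr\log(2ew/r)/d\to\infty$. Our construction uses exponentially many
keys in $d/r$. It would also be useful to find small parity layouts that give a
measurable saving with little extra arithmetic. For one key, the exact risk and
the conjectured coefficient $\pi/4$ remain open.

\appendix

\section{Analysis of the Constructions}

\subsection{Block Quantizer}\label{app:quant}

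\begin{proof}[Proof of Lemma~\ref{lem:quant}]
Choose $\delta$ with $4^{-W_0}<\delta<v_0/(1+v_0)$. Take a quantizer $Q$ with at
most $2^{a_0}$ values, where $a_0=\lfloor W_0k\rfloor$, such that
$\E\|Q(\zeta)-\zeta\|^2<k\delta$ for $\zeta\sim N(0,I_k)$. A small perturbation
makes its values rational. Put
\[
 \alpha=\E[\zeta^\top Q(\zeta)]/k,\qquad \beta=\E\|Q(\zeta)\|^2/k.
\]
The distortion bound reads $2\alpha-\beta>1-\delta$. Thus, $\alpha>0$ and
$\alpha^2/\beta\ge2\alpha-\beta>1/(1+v_0)$. Multiply $Q$ by a common
denominator and redefine $\alpha,\beta$. The values become integral, and the
inequality $\beta/\alpha^2<1+v_0$ is preserved.

The quantities $q^\top\xi$, $\|q\|^2$, and $\|\xi\|^2$ are sums of $d'/k$ iid
terms with finite fourth moments. Their means are $\alpha d'$, $\beta d'$, and
$d'$. By Markov's inequality for fourth moments, each deviates from its mean by
a fixed fraction with probability $O(d^{-2})$. Since $c=q^\top\xi/\|\xi\|$, this
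gives $\Prb(\G^c)=O(d^{-2})$.

On $\G$, define the residual $\Delta=U\bar x-q/c$. Then
\begin{equation}\label{eq:residual}
 \Delta\perp\xi,\qquad \|\Delta\|^2=\|q\|^2/c^2-1\le v_0,\qquad
 x^\top y=q^\top U\bar y/c+\Delta^\top U\bar y.
\end{equation}
Given $\xi$, the component of $U\bar y$ orthogonal to $\xi$ has norm at most
$\|y\|$ and a uniformly random direction in $\xi^\perp$. Therefore,
$\E[(\Delta^\top U\bar y)^2\mid\xi]\le v_0/(d'-1)\le v_0/d$.
\end{proof}

\subsection{Logarithmic Reading}\label{app:log}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Round the query toward zero to the grid $d^{-2}\Z^d$. It stays in $B_2^d$, and
each inner product changes by at most $d^{-3/2}$. We may thus restrict attention
to $M$ queries, with $\log M=O(d\log d)$. Choose $W_0<W$ and $v_0$ with
$V(W_0)<v_0<V(W)+\varepsilon$. We describe two answers for a key $x$, and write
$\rho=x^\top y$.

\emph{Coarse answer.} Store $a_1=\lceil d/\log^2d\rceil$ signs of public
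Gaussian projections of the unit vector $(x,\sqrt{1-\|x\|^2},0)$. Each differs
from the corresponding sign for $(y,0,\sqrt{1-\|y\|^2})$ with probability
$\arccos(\rho)/\pi$ \cite{Charikar}. If $f$ is the observed mismatch frequency,
let $\widetilde\rho$ be $\cos(\pi f)$ rounded to a multiple of $d^{-1/2}$. It
has $b_1=\frac12\log_2d+O(1)$ bits. With $t_d=d^{-1/2}\log^2d$, Hoeffding's
inequality gives
\[
 \Prb\{|\widetilde\rho-\rho|>2t_d\}\le2e^{-2a_1t_d^2/\pi^2}=o(1/d).
\]

\emph{Fine answer.} Store the base record. Put $\gamma=1/(\sqrt d\log d)$, and
let $\gamma F$ be the multiple of $\gamma$ nearest to the estimate in
Equation~\eqref{eq:base}. Then $\E(\gamma F-\rho)^2\le(v_0+o(1))/d$. The fine
answer is $F$ modulo $P=\lceil\log^4d\rceil$. It has
$b_2=\lceil\log_2P\rceil=O(\log\log d)$ bits.

\emph{Decoding.} Choose $F'\equiv F\pmod P$ with $\gamma F'$ nearest to
$\widetilde\rho$, and output $\clip(\gamma F')$. If $F'\ne F$, then
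$|\gamma F'-\widetilde\rho|\le P\gamma/2\le|\gamma F-\widetilde\rho|$. Since
$P\gamma\ge t_d\log d$, on the event $|\widetilde\rho-\rho|\le2t_d$ we always
have
\[
 |\gamma F'-\rho|\le\frac{P\gamma/2+2t_d}{P\gamma/2-2t_d}\,|\gamma F-\rho|
 \le\frac{\log d+4}{\log d-4}\,|\gamma F-\rho|.
\]
The output therefore has MSE at most $(v_0+o(1))/d$.

\emph{Budgets.} Once the public seeds are fixed, each answer is a function of
its record and the query. Apply Lemma~\ref{lem:parity} to each with $K=1$. Use
$p=a_1$ for the coarse answer and $p=\lfloor(W-W_0)d/(2b_2)\rfloor$ for the
fine answer. In both cases, $\log n_0=O(d^3\log^2d)$, so $n_0/n\le1/d$ for
large $d$. The storage per key is at most
\[
 W_0d+(W-W_0)d/2+O(d/\log d)\le Wd.
\]
Per key, the coarse answer takes at most $(1+1/d)(b_1+3)$ probes, and the fine
answer takes $O(b_2)$.
\end{proof}

\subsection{Improvement for One Key}\label{app:one}

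\begin{proof}[Proof of Proposition~\ref{prop:one}]
Put $W_1=W-R$. For a standard normal $N$ and a threshold $t$, let
\[
 p_t=\Prb\{|N|>t\},\qquad m_t=\E[N^2\mathbf 1_{\{|N|>t\}}]\ge t^2p_t,\qquad
 \iota=2W_1m_t/\pi.
\]
Fix $t$ large enough that $R_0=R-2W_1p_t>0$. Store a base record at rate $R_0$,
with $v_0>V(R_0)$. On $\G$, also store $\|\Delta\|$ from
Equation~\eqref{eq:residual} to precision $d^{-2}$, and the
$w_1=\lfloor W_1d\rfloor$ signs $z_j=\operatorname{sgn}(G_j^\top\Delta)$, where
the $G_j$ are fresh public Gaussian vectors. Off $\G$, fill these cells
arbitrarily. Note that $\Delta\ne0$ almost surely. We may assume $y\ne0$.

Put $N_j=G_j^\top U\bar y/\|y\|$. Read the base record, the norm, and the signs
with $|N_j|>t$. If there are more than $\frac32W_1p_td$ such signs, output zero
instead. This has exponentially small probability. Both budgets hold for large
$d$. Let $\rho$ be the cosine of the angle between $\Delta$ and $U\bar y$, and
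set
\[
 \widehat\rho=\frac{\sqrt{\pi/2}}{w_1m_t}\sum_jz_jN_j\mathbf 1_{\{|N_j|>t\}}.
\]
Given $U$ and $\chi$, the summands are iid with second moment $m_t$ and mean
\[
 \E\Bigl[N\mathbf 1_{\{|N|>t\}}\bigl(2\Phi(\rho N/\sqrt{1-\rho^2})-1\bigr)\Bigr]
 =\sqrt{2/\pi}\,m_t\rho+O(\rho^2),
\]
where $\Phi$ is the standard normal distribution function. The expansion is
uniform in $\rho$, because the mean is bounded and is smooth near zero. Hence,
$\widehat\rho$ has conditional mean $\rho+O(\rho^2)$ and conditional variance
at most $(1+o(1))/(\iota d)$. As in Appendix~\ref{app:quant}, spherical
symmetry gives $\E[\rho^2\mid\xi]\le1/d$ and $\E[\rho^4\mid\xi]=O(d^{-2})$.

With $\eta=\iota/(1+\iota)$, output
$\clip(q^\top U\bar y/c+\eta\|\Delta\|\|y\|\widehat\rho)$, using the stored
approximations of $1/c$ and $\|\Delta\|$. These approximations and the
exceptional events contribute $o(1/d)$ to the MSE. By
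Equation~\eqref{eq:residual}, the normalized risk is at most
\[
 v_0\bigl((1-\eta)^2+\eta^2/\iota\bigr)+o(1)=\frac{v_0}{1+\iota}+o(1).
\]
Let $v_0\downarrow V(R_0)$. As $t\to\infty$, we have $V(R_0)/V(R)=1+O(p_t)$,
whereas $\iota\ge2W_1t^2p_t/\pi$. Thus, $V(R_0)/(1+\iota)<V(R)$ for large $t$.
\end{proof}

\section{Information Bounds for Fully Branching Readers}\label{app:lower}

\subsection{From Worst-Case to Gaussian Risk}

Consider protocols along a sequence $d\to\infty$ whose worst-case risks $D$
satisfy $dD\to v<\infty$. We may assume that their outputs are clipped. We
embed independent Gaussian inputs in a problem whose inner products have random
offsets. Averaging over the offsets makes the protocol's error nearly
uncorrelated with the Gaussian target, so shrinking the estimate reduces its
error.

Let $A\subseteq\{1,\ldots,n\}$ be nonempty with $|A|=o(d)$. Choose
$a=a_d\in(0,1)$ with $a\to0$ and $|A|/(ad)\to0$, and fix $T>0$. Independently
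of each other and of $\Omega$, draw $\theta_i$ uniformly from $[0,T]$ for
$i\in A$, and standard Gaussian vectors $Y^\circ$, $(C_i,X_i^\circ)_{i\in A}$,
and $(X_i)_{i\notin A}$ in $\R^d$. For large $d$, define
\[
 X_i=\sqrt a\,C_i+\sqrt{1-a}\,X_i^\circ\quad(i\in A),\qquad
 Y=\sum_{i\in A}\frac{\theta_iC_i}{\sqrt{ad}}
 +\Bigl(1-\frac{(1-a)\|\theta\|^2}{ad}\Bigr)^{1/2}Y^\circ.
\]
Run the protocol on $x_i=X_i/\|X_i\|$ and $y=Y/\|Y\|$. For $i\in A$, put
\[
 S_i^\circ=\frac{(X_i^\circ)^\top Y^\circ}{\sqrt d},\qquad
 \widehat S_i=\frac{\sqrt d\,\widehat s_i-\theta_i}{1+v}.
\]

\begin{lemma}[Gaussian Reduction]\label{lem:reduction}
Uniformly over $i\in A$,
\[
 \E(\widehat S_i-S_i^\circ)^2\le\frac v{1+v}+\frac4T+o(1).
\]
\end{lemma}

\begin{proof}
Condition on $\theta$. The $X_j$ are independent standard Gaussians. Moreover,
$\Cov(X_j,Y)=\theta_jI_d/\sqrt d$ for $j\in A$, and
$\Cov(Y)=(1+\|\theta\|^2/d)I_d$. It follows that
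\[
 G=Y-\sum_{j\in A}\theta_jX_j/\sqrt d
\]
is standard Gaussian and independent of $X=(X_1,\ldots,X_n)$. The score of
$(X,Y)$ for the parameter $\theta_i$ is therefore $\Psi_i=X_i^\top G/\sqrt d$.

We claim that, in $L_2$ and uniformly in $i$ and $\theta$,
\begin{equation}\label{eq:approx}
 \Psi_i=S_i^\circ+o(1),\qquad \sqrt d\,x_i^\top y=\theta_i+S_i^\circ+o(1).
\end{equation}
The difference $X_i^\top G-(X_i^\circ)^\top Y^\circ$ is a sum of $d$ iid
centered terms. Each has variance $o(1)$, because the coordinates of
$X_i-X_i^\circ$ and $G-Y^\circ$ are centered Gaussians of variance $o(1)$. This
proves the first relation. Next,
\[
 \frac{X_i^\top Y}{\sqrt d}-\theta_i-\Psi_i
 =\sum_{j\in A}\theta_j\Bigl(\frac{X_i^\top X_j}d-\mathbf 1_{\{i=j\}}\Bigr)
\]
has second moment at most $2\|\theta\|^2/d=o(1)$. Finally, $X_i^\top Y/\sqrt d$
is bounded in $L_4$, and $d/(\|X_i\|\|Y\|)\to1$ in $L_4$ by the formula for
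inverse chi-squared moments. This proves the second relation.

The error $\varepsilon_i=\sqrt d(\widehat s_i-x_i^\top y)$ is a bounded
function of $(X,Y,\Omega)$. The worst-case guarantee gives
$\E[\varepsilon_i^2\mid\theta]\le dD$, so
$b_i(\theta)=\E[\varepsilon_i\mid\theta]$ satisfies $|b_i|\le\sqrt{dD}$.
Differentiating the Gaussian density gives
$\partial b_i/\partial\theta_i=\E[\varepsilon_i\Psi_i\mid\theta]$. Integrating
over $\theta_i\in[0,T]$ yields
\[
 |\E[\varepsilon_i\Psi_i]|\le2\sqrt{dD}/T.
\]
By Equation~\eqref{eq:approx},
$\widehat S_i-S_i^\circ=(\varepsilon_i-v\Psi_i)/(1+v)+o(1)$ in $L_2$. Since
$\E\Psi_i^2=1$, its second moment is at most
$(v+v^2+4v^{3/2}/T)/(1+v)^2+o(1)$, which implies the claim.
\end{proof}

\subsection{The Cost of Unread Bits}

\begin{proposition}[Gaussian Gap]\label{prop:gap}
Fix $0<R<W$. There are $c_0,C_0>0$ such that the following holds. Let
$X_1,\ldots,X_n,Y$ be independent standard Gaussian vectors in $\R^d$. Consider
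a deterministic protocol on these inputs with per-key budgets $w=Wd$ and
$0<r\le Rd$, where $nr\log(2ew/r)\le\ell d$. Its outputs satisfy
\[
 \mathcal E:=\frac1{nd}\sum_{i=1}^n\E(\widehat s_i-X_i^\top Y)^2
 \ge4^{-W}+c_0e^{-C_0\ell}.
\]
\end{proposition}

\begin{proof}
Pad the reader so that it probes exactly $\lfloor nr\rfloor$ distinct cells.
Let the label $\Gamma$ be the set of probed addresses together with their
values. A label occurs exactly when the record agrees with it and the reader,
replayed on its values, probes exactly its addresses. The first condition
involves only $X$, and the second only $Y$. Hence, $X$ and $Y$ are independent
given $\Gamma$ \cite[Proposition~C.1]{BBK}. Counting labels, and noting that
$Y$ and the returned bits determine $\Gamma$, we obtain
\begin{equation}\label{eq:info}
 I(Y;\Gamma)\le nr\log(2ew/r)\le\ell d,\qquad
 I(X;\Gamma)\le H(\Gamma\mid Y)\le nRd\log2.
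\end{equation}

Let $\widehat X_i=\E[X_i\mid Z]$, and define
\[
 u=\frac1{nd}\sum_i\E\|X_i-\widehat X_i\|^2,\quad
 \Sigma=\frac1n\sum_i\Cov(\widehat X_i\mid\Gamma),\quad
 \Sigma'=\frac1n\sum_i\Cov(X_i-\widehat X_i\mid\Gamma).
\]
Equation~\eqref{eq:slb} gives $u\ge4^{-W}$. The residual $X_i-\widehat X_i$ has
mean zero given $(Z,Y)$, and this pair determines $\Gamma$, $\widehat X_i$, and
$\widehat s_i$. Consequently,
$\Sigma+\Sigma'=\frac1n\sum_i\Cov(X_i\mid\Gamma)$ and
\begin{equation}\label{eq:split}
 \mathcal E=u+\frac1{nd}\sum_i\E(\widehat s_i-\widehat X_i^\top Y)^2
 \ge u+\frac1d\,\E[Y^\top\Sigma Y].
\end{equation}
The inequality uses the conditional independence and the fact that
$\widehat s_i$ is a function of $(\Gamma,Y)$. If $u\ge2^{-W-R}$, the claim holds
for any $c_0\le2^{-W-R}-4^{-W}$. Assume from now on that $u<2^{-W-R}$.

For each label, fix an orthonormal eigenbasis of $\Sigma$. Choose a member $f$
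of this basis uniformly at random, and put
\[
 \sigma=f^\top\Sigma f,\qquad \nu=f^\top\Sigma'f,\qquad
 \mu=f^\top\E[YY^\top\mid\Gamma]f.
\]
Then $\E\sigma\le1$, $\E\nu=u$, and $\frac1d\E[Y^\top\Sigma Y]=\E[\sigma\mu]$.

We first show that $\sigma$ is often bounded away from zero. Put
$\delta=(W-R)\log2$. The Gaussian entropy bound for each $X_i$ given $\Gamma$,
concavity of $\log\det$, and Equation~\eqref{eq:info} give
$\E\log\det(\Sigma+\Sigma')\ge-2Rd\log2$. By Hadamard's inequality in the
chosen basis,
\[
 \E\log(\sigma+\nu)\ge-2R\log2\ge\log u+\delta.
\]
Let $\sigma_0=4^{-W}\delta/2$. Since $\log z\le\sqrt z$,
\[
 \log(\sigma+\nu)\le\log(\sigma_0+\nu)
 +\mathbf 1_{\{\sigma>\sigma_0\}}\sqrt{\sigma/\sigma_0}.
\]
Jensen's inequality bounds the mean of the first term by
$\log(\sigma_0+u)\le\log u+\delta/2$. Cauchy--Schwarz bounds the mean of the
second by $(\Prb\{\sigma>\sigma_0\}/\sigma_0)^{1/2}$. Therefore,
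\[
 \Prb\{\sigma>\sigma_0\}\ge p_0:=\sigma_0\delta^2/4.
\]

We next show that $\mu$ is rarely small. Let $\mu_1,\ldots,\mu_d$ be its values
for one label. By the Gaussian entropy bound in each basis direction, the
divergence of the conditional law of $Y$ from $N(0,I_d)$ is at least
$\frac12\sum_j(\mu_j-1-\log\mu_j)$. Averaging over labels and using
Equation~\eqref{eq:info} gives $\E[\mu-1-\log\mu]\le2\ell$. The integrand is
nonnegative, and it is at least $4\ell/p_0$ when
$\mu\le\mu_0:=\exp(-1-4\ell/p_0)$. Thus, $\Prb\{\mu\le\mu_0\}\le p_0/2$.

The two probability bounds imply $\E[\sigma\mu]\ge\sigma_0\mu_0p_0/2$.
Equation~\eqref{eq:split} completes the proof, with $C_0=4/p_0$ and
$c_0=\min\{2^{-W-R}-4^{-W},\ \sigma_0p_0/(2e)\}$.
\end{proof}

\subsection{Minimax Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (b), take $y=e_1$ and $x_i=t_ie_1$, where the $t_i$ are independent and
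uniform on $[-1,1]$. The vector $(t_i)$ has differential entropy $n\log2$. The
seeds and returned bits carry at most $nr\log2$ nats about it.
Equation~\eqref{eq:slb} gives the bound.

For (a) and (c), we may assume that the lower limit $v$ is finite. Pass to a
subsequence and choose protocols with $dD\to v$. Write
$\Xi=(\theta,(C_i)_{i\in A},\Omega)$ for the auxiliary variables of
Lemma~\ref{lem:reduction}.

For (a), note that the law of $(X,Z,\Omega)$ does not depend on $A$. Since the
keys are independent,
$\sum_iI(X_i;Z\mid\Omega)\le H(Z\mid\Omega)\le nWd\log2$. Choose $i$ with
$I(X_i;Z\mid\Omega)\le Wd\log2$, and take $A=\{i\}$. The record depends on
$(X_i^\circ,C_i,\theta)$ only through $X_i$, so
\[
 I(X_i^\circ;Z,\Xi)=I(X_i^\circ;Z\mid\Xi)\le I(X_i;Z\mid\Omega)\le Wd\log2.
\]
The estimate $\widehat S_i$ is a function of $(Z,\Xi,Y^\circ)$, and $Y^\circ$ is
independent of $(X_i^\circ,Z,\Xi)$. By Equation~\eqref{eq:slb},
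\[
 \E(\widehat S_i-S_i^\circ)^2
 \ge\frac1d\,\E\|X_i^\circ-\E[X_i^\circ\mid Z,\Xi]\|^2\ge4^{-W}.
\]
Apply Lemma~\ref{lem:reduction}, and let $d\to\infty$ and then $T\to\infty$.
This gives $v/(1+v)\ge4^{-W}$, or $v\ge V(W)$.

For (c), part (b) forces $r\to\infty$ along the subsequence. Hence,
$n\le\ell d/r=o(d)$, and we may take $A=\{1,\ldots,n\}$. For each fixed $\Xi$,
the keys are functions of the $X_i^\circ$, and the query is a function of
$Y^\circ$. The outputs $\sqrt d\,\widehat S_i$ thus form a deterministic
protocol on independent Gaussian inputs with the original budgets. Apply
Proposition~\ref{prop:gap}, average over $\Xi$, and use
Lemma~\ref{lem:reduction} as before. We obtain
\[
 \frac v{1+v}\ge4^{-W}+c_0e^{-C_0\ell}.
\]
The map $z\mapsto z/(1-z)$ has derivative at least one on $[0,1)$, so
$v\ge V(W)+c_0e^{-C_0\ell}$.
\end{proof}

\end{document}
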